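\documentclass[preprint,amsmath,amssymb,aip]{revtex4-1}
\newcommand{\rA}{\rho_{\text A}}
\newcommand{\rH}{\rho_{\text H}}
\newcommand{\LA}{L_{\text A}}
\newcommand{\LH}{L_{\text H}}
\newcommand{\LS}{L_{\text S}}
\newcommand{\lA}{\ell_{\text A}}
\newcommand{\lH}{\ell_{\text H}}
\newcommand{\lS}{\ell_{\text S}}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{A sharp, shape-dependent threshold for the initiation of side-branching in the activator-inhibitor-substrate model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Meinhardt's activator-inhibitor-substrate model, side-branches start as bursts of activator on differentiated tissue. The onset of these bursts has been located only numerically and for particular geometries. I prove that, in the limit of weak basal secretion, a tissue of any shape and in any dimension has a sharp threshold, given by the extremal parameter of one scalar elliptic equation. On one side of it the tissue is stable and the activator is as small as the basal rate. On the other side, every solution reaches an explicit activator level that is independent of this rate. For a short-ranged activator, the threshold is proportional to the largest substrate-to-inhibitor ratio on the tissue edge, which gives closed formulas for flat fronts and for branches of finite width. It is distinct from the limit of existence of peak solutions. Suppression at a flat front is also proved at the standard parameter values, without a weak-secretion limit.
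\end{abstract}

\maketitle

\noindent{\bf A growing vessel or airway sprouts new branches at some places and not at others. Reaction-diffusion models reproduce this behavior in simulations, but simulations treat one shape and one parameter set at a time. This study derives a criterion that decides, from the shape of the tissue and the biochemical rates, whether the tissue can rest or must produce the burst of activator that precedes a branch. The criterion has the same form as the ignition condition in the theory of thermal explosions.}

\section{Introduction}

Branched organs, such as the lung, develop through the splitting of tips and the budding of new branches from the sides of old ones~\cite{metzger}. Meinhardt~\cite{meinhardt} proposed that a side-branch begins when the basal activator released by differentiated cells escapes the control of an inhibitor. His model has been used to interpret the loss of pulmonary side-branches under an excess of the inhibitor, matrix GLA protein (MGP)~\cite{yao}, and has been explored in simulations~\cite{guo}.

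Yochelis~\cite{yochelis} found numerically that a flat differentiation front breaks up without a typical length scale when the inhibitor secretion rate is $\rH=2.0\cdot10^{-5}$. At $\rH=3.0\cdot10^{-5}$ it does not, and branches grow only from corners. He attributed the transition to one-dimensional (1D) peak solutions, which emerge from the Turing onset $\rH\simeq1.0\cdot10^{-5}$ and exist up to $\rH\simeq2.24\cdot10^{-5}$. Knobloch and Yochelis computed the organization and stability of these peaks~\cite{ky21,ky22}. They then showed, by continuation with a weakly diffusing differentiation marker, that 1D front oscillations set in at a different value, $\rho_{\text f}\simeq2.6\cdot10^{-5}$, through a saddle-node-infinite-period bifurcation~\cite{ky23}. More recently they studied spatial instabilities of oscillations near such a bifurcation~\cite{ky26}. In two-variable models, spike nucleation has been related by formal asymptotics to the loss of an outer solution~\cite{gai}. Pinned discontinuous patterns are known to be stable in other systems with a hysteretic non-diffusing variable~\cite{harting,cygan,hou}. To my knowledge, there is no analytical threshold for the branching model, and no criterion that applies to a general shape.

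Here I derive such a criterion and prove that it is sharp when basal secretion is weak. The scalar equation that carries it is of thermal-explosion type, for which minimal solutions~\cite{keller}, test functions~\cite{kaplan} and concave truncation~\cite{bcmr} are classical tools. The main difficulty is that the full model has no comparison principle, and the inhibitor produced by the activator could conceivably hold it at a small but elevated level. I exclude this with a time-averaged $L^2$ estimate, in the spirit of the duality method~\cite{pierre}.

\section{Model equations and resting tissue}

The activator $A$, inhibitor $H$, substrate $S$ and differentiation marker $Y$ obey~\cite{meinhardt,yao,yochelis}
\begin{equation}\label{eq:model}
\begin{aligned}
A_t&=cSA^2/H-\mu A+\rA Y+D_{\text A}\nabla^2A,\\
H_t&=cSA^2-\nu H+\rH Y+D_{\text H}\nabla^2H,\\
S_t&=c_0-\gamma S-\varepsilon YS+D_{\text S}\nabla^2S,\\
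Y_t&=dA-eY+Y^2/(1+fY^2).
\end{aligned}
\end{equation}
The domain $\D\subset\mathbb R^n$ is bounded and connected, either smooth or a box, with no-flux conditions. All parameters are positive, with $4e^2f<1$, $\nu\le\mu$ and $D_{\text A}/\mu<D_{\text H}/\nu$. These conditions hold for the \emph{reference values} of Ref.~\onlinecite{yochelis}: $c=0.002$, $\mu=0.16$, $\rA=0.005$, $\nu=0.04$, $c_0=\gamma=0.02$, $\varepsilon=0.1$, $d=0.008$, $e=0.1$, $f=10$, $D_{\text A}=0.001$, $D_{\text H}=0.02$, $D_{\text S}=0.01$. Initial data are bounded and nonnegative, with $A,H,S$ continuous and $\min H>0$. The solution then exists as long as $A$ stays bounded, and $A,H,S$ have the usual $W^{2,1}_p$ regularity for $t>0$ and $p<\infty$.

For $A=0$ the marker has the stable states $0$ and $Y_+$, separated by $Y_-$, where $Y_\pm=(1\pm\sqrt{1-4e^2f})/(2ef)$. Setting
\[
A=\frac{\rA Y_+}{\mu}u,\qquad H=\frac{\rH Y_+}{\nu}h,\qquad S=\frac{c_0}{\gamma}s,\qquad Y=Y_+y
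\]
turns \eqref{eq:model} into
\begin{subequations}\label{eq:scaled}
\begin{align}
\mu^{-1}u_t+\LA u&=\lambda su^2/h+y,\label{eq:u}\\
\nu^{-1}h_t+\LH h&=\kappa\lambda su^2+y,\label{eq:h}\\
\gamma^{-1}s_t+\LS s&=1-\beta ys,\label{eq:s}\\
y_t&=b\kappa u+g(y),\qquad g(y)=-\frac{e\,y(y-\alpha)(y-1)}{\alpha+y^2}.\label{eq:y}
\end{align}
\end{subequations}
Here $L_j=1-\ell_j^2\nabla^2$, with $\lA^2=D_{\text A}/\mu$, $\lH^2=D_{\text H}/\nu$, $\lS^2=D_{\text S}/\gamma$, and
\[
\lambda=\frac{\rho_0}{\rH},\quad \rho_0=\frac{cc_0\nu\rA}{\gamma\mu^2},\quad
\kappa=\frac{\rA Y_+}{\nu},\quad \beta=\frac{\varepsilon Y_+}{\gamma},\quad b=\frac{d\nu}{\mu Y_+},\quad \alpha=\frac{Y_-}{Y_+}.
\]
I also write $m=\sqrt{1+\beta}$ and $\delta=\lA/\lH<1$. The reference values give $\rho_0=1.5625\cdot10^{-5}$, $\kappa\simeq0.111$, $\alpha\simeq0.1270$, $m\simeq2.33163$, $\delta\simeq0.11180$ and $\lS=\lH$. \emph{Weak basal secretion} means $\kappa\to0$ at fixed $\lambda$: the rates $\rA$ and $\rH$ decrease in proportion and nothing else changes. Since $A=(\nu/\mu)\kappa u$, an activator level of order one corresponds to $u$ of order $1/\kappa$.

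Let $\Omega\subset\D$ be a set of positive measure with indicator function $\chi$, and put $z=y-\chi$. I say that \emph{the tissue is $\Omega$} if $0\le z\le\alpha/2$. On this interval $-g(z)/z$ decreases and $-g(1+z)/z$ increases, with minima $e(2-\alpha)/(4+\alpha)$ and $e(1-\alpha)/(1+\alpha)$, respectively. Hence
\begin{equation}\label{eq:e0}
g(\chi+z)\le-e_0z\quad\text{for }0\le z\le\alpha/2,\qquad e_0=e\,\frac{1-\alpha}{2+\alpha}.
\end{equation}
The inequality $z\ge0$ persists because $u\ge0$ and $g(\chi)=0$. By \eqref{eq:e0}, $z\le\alpha/2$ persists as long as $A\le A_1\equiv e_0Y_-/(2d)$. Thus no branch can form until the activator has exceeded $A_1$, which is about $0.29$ at the reference values.

In the absence of activator, the tissue sets up the fields $h_\Omega$ and $s_\Omega$, defined by
\begin{equation}\label{eq:Q}
\LH h_\Omega=\chi,\qquad (\LS+\beta\chi)s_\Omega=1,\qquad Q\equiv s_\Omega/h_\Omega .
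\end{equation}
They are continuous on $\overline\D$, with $0<h_\Omega\le1$ and $m^{-2}\le s_\Omega<1$. Freezing them in \eqref{eq:u} gives
\begin{equation}\label{eq:scalar}
\LA w=\lambda Qw^2+\chi .
\end{equation}
A supersolution of \eqref{eq:scalar} is a bounded function $w\ge0$ in $H^1(\D)$ that satisfies it with ``$\ge$'' in the weak sense, including the no-flux condition. Define
\begin{equation}\label{eq:star}
\lambda_*(\Omega)=\sup\{\lambda:\ \text{\eqref{eq:scalar} has a supersolution}\},\qquad \rho_*(\Omega)=\rho_0/\lambda_*(\Omega).
\end{equation}
Section~\ref{sec:shape} shows that $0<\lambda_*<\infty$. The main result is that this number decides the fate of the tissue in the full model.

\medskip
\noindent{\bf Theorem.} {\it Fix $\Omega$, $\lambda\ne\lambda_*(\Omega)$, and a level $A_0$ with
\begin{equation}\label{eq:A0}
0<A_0<\min\Big\{A_1,\ \frac{\nu}{\mu}\,\frac{2\sqrt{s_1}}{1+s_1}\Big\},\qquad s_1=\frac1{1+\beta(1+\alpha/2)} .
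\end{equation}
There is $\kappa_0>0$ such that the following holds for $0<\kappa<\kappa_0$.

(i) If $\lambda<\lambda_*$, that is $\rH>\rho_*$, there is a steady state with tissue $\Omega$ that is exponentially stable in the supremum norm. It attracts the solution starting from $(u,h,s,y)=(0,h_\Omega,s_\Omega,\chi)$, along which $A\le C\rA$ with $C$ independent of $\kappa$.

(ii) If $\lambda>\lambda_*$, that is $\rH<\rho_*$, every solution whose initial tissue is $\Omega$ has $\max_xA>A_0$ at some finite time.}
\medskip

I refer to the event in (ii) as \emph{firing}. It needs no perturbation, and the statement applies anew from any later time at which the tissue is $\Omega$. The level $A_0$ does not depend on $\rA$, $\rH$, the diffusivities, the shape or the dimension; the reference kinetics allow $A_0=0.17$. The response is therefore all-or-none, however close $\lambda$ is to $\lambda_*$.

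\section{The emergence of activator bursts from the resting state}

The two parts of the theorem rest on different arguments, which I give in turn.

\subsection*{Case (i): suppression}

The first step requires no smallness of $\kappa$. Put $\theta=b\kappa/e_0$ and suppose that a bounded function $\bar u\ge0$ satisfies
\begin{equation}\label{eq:barrier}
\LA\bar u\ge\lambda Q\bar u^2+\theta\bar u+\chi,\qquad \theta\bar u\le\alpha/2 .
\end{equation}
Then the set
\begin{equation}\label{eq:B}
\B=\{0\le u\le\bar u,\quad h\ge h_\Omega,\quad 0\le s\le s_\Omega,\quad 0\le z\le\theta\bar u\}
\end{equation}
is invariant. Indeed, $y\ge\chi$ persists, so scalar comparison in \eqref{eq:h} and \eqref{eq:s} gives $h\ge h_\Omega$ and $0\le s\le s_\Omega$. Consequently,
\[
\mu^{-1}u_t+\LA u\le\lambda Qu^2+z+\chi,\qquad z_t=b\kappa u+g(\chi+z).
\]
This pair is cooperative, and by \eqref{eq:e0} and \eqref{eq:barrier} it has the stationary supersolution $(\bar u,\theta\bar u)$. Solutions starting in $\B$ therefore remain there for all time.

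Now let $\lambda<\lambda'<\lambda''<\lambda_*$. The iteration $w\mapsto\LA^{-1}(\lambda Qw^2+\chi)$, started from zero, increases and stays below every supersolution. Applied at $\lambda'$ and $\lambda''$, it gives solutions $w_1\le w_2$ of \eqref{eq:scalar}, both bounded below by $\min\LA^{-1}\chi>0$. For small $\kappa$, the choice $\bar u=w_1$ satisfies \eqref{eq:barrier} strictly, which proves $A\le C\rA$. Moreover, $\zeta=w_2-w_1$ is positive and satisfies
\begin{equation}\label{eq:zeta}
\LA\zeta\ge2\lambda Q\bar u\zeta+c_1,\qquad c_1=(\lambda''-\lambda')\min Qw_2^2>0 .
\end{equation}

Let $(\hat u,\hat h,\hat s,\hat z)$ be the absolute values of the differences between two solutions in $\B$. For small $\kappa$, the marker stays where $g'\le-e_1$ for some $e_1>0$. Subtracting the equations gives, in the weak sense,
\begin{align*}
\mu^{-1}\hat u_t+\LA\hat u&\le2\lambda Q\bar u\hat u+C(\hat h+\hat s+\hat z),&
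\nu^{-1}\hat h_t+\LH\hat h&\le C\kappa(\hat u+\hat s)+\hat z,\\
\gamma^{-1}\hat s_t+\LS\hat s&\le\beta\hat z,&
\hat z_t&\le b\kappa\hat u-e_1\hat z .
\end{align*}
This linear system is cooperative. It has the positive supersolution $\ee^{-\omega t}(\zeta,C_2\kappa,C_2\kappa,C_1\kappa)$: choose $C_1=2b\max\zeta/e_1$, then $C_2$ large, and finally $\omega$ and $\kappa$ small, using \eqref{eq:zeta}. Any two solutions in $\B$ thus approach each other exponentially. Comparing a solution with its own time shifts shows that it converges to a steady state, which is unique in $\B$.

At this state $u>0$ forces $z>0$, and hence $h>h_\Omega$ and $0<s<s_\Omega$. The strict inequality in \eqref{eq:barrier} gives $u<\bar u$ and $z\le\theta u<\theta\bar u$. All of these gaps are uniform in $x$, so $\B$ contains a neighborhood of the steady state. This proves (i).

\subsection*{Case (ii): firing}

Suppose, to the contrary, that $A\le A_0$ for all $t\ge0$, that is, $\kappa u\le M\equiv\mu A_0/\nu$. Then the tissue remains $\Omega$, all fields are bounded, and by parabolic smoothing so is $\nabla h$ for $t\ge1$. Scalar comparison gives
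\begin{equation}\label{eq:transient}
h\ge h_\Omega-\ee^{-\nu t},\qquad s_1-\ee^{-\gamma t}\le s\le s_\Omega+\ee^{-\gamma t}\max s(\cdot,0).
\end{equation}
By \eqref{eq:A0}, one can fix $s_0<s_1$ such that $M<M_*\equiv2\sqrt{s_0}/(1+s_0)$. After some time $t_0\ge1$, we have $s_0\le s\le1$ and $h\ge h_\Omega/2$. Write
\[
\langle F\rangle=\frac1T\int_{t_0}^{t_0+T}\!\!\int_\D F\,\mathrm dx\,\mathrm dt,\qquad \|F\|^2=\langle F^2\rangle .
\]
Below, $o(1)$ refers to $T\to\infty$ for the given solution, while the constants $C$ are independent of $\kappa\le1$ and of the solution.

\emph{Step 1: the mean square of $u$ is bounded independently of $\kappa$.} Let $J=\langle su^2\rangle$. Multiplying \eqref{eq:u} by $h$, dropping $yh\ge0$ and integrating by parts gives
\[
\lambda J\le\langle u\,(-\mu^{-1}h_t+\LA h)\rangle+o(1).
\]
The integrals $\int h_tL_jh\,\mathrm dx$ are time derivatives of bounded quantities, so their averages are $o(1)$. Also $\|\LA h\|\le\|\LH h\|$, by expansion in Neumann eigenfunctions. Using $\nu\le\mu$ and then \eqref{eq:h},
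\begin{align*}
\|-\mu^{-1}h_t+\LA h\|^2&=\mu^{-2}\|h_t\|^2+\|\LA h\|^2+o(1)\\
&\le\nu^{-2}\|h_t\|^2+\|\LH h\|^2+o(1)=\|\kappa\lambda su^2+y\|^2+o(1).
\end{align*}
Since $\kappa u\le M$, the Cauchy--Schwarz inequality yields
\[
\lambda J\le\lambda M\|u\|\,\|su\|+\|u\|\,\|y\|+o(1).
\]
From $(1-s)(s-s_0)\ge0$ we get $s_0\|u\|^2+\|su\|^2\le(1+s_0)J$, and so $\|u\|\,\|su\|\le J/M_*$. Hence $\lambda(1-M/M_*)J\le C\sqrt J+o(1)$, and
\begin{equation}\label{eq:L2}
s_0\|u\|^2\le J\le C+o(1).
\end{equation}

\emph{Step 2: the feedback is weak on average.} By \eqref{eq:y}, \eqref{eq:e0} and \eqref{eq:L2}, $\langle z\rangle\le\theta\langle u\rangle+o(1)\le C\kappa+o(1)$. The differences $p=h-h_\Omega$ and $\sigma=s_\Omega-s$ satisfy
\[
\nu^{-1}p_t+\LH p=\kappa\lambda su^2+z,\qquad \gamma^{-1}\sigma_t+(\LS+\beta\chi)\sigma=\beta zs ,
\]
and by \eqref{eq:transient} their negative parts decay exponentially. Averaging these equations gives $\langle|p|+|\sigma|\rangle\le C\kappa+o(1)$. Let $E=\max\{Q-s/h,0\}$. Since $Q-s/h=(s_\Omega p+h_\Omega\sigma)/(hh_\Omega)$,
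\begin{equation}\label{eq:E}
0\le E\le\max Q,\qquad \langle E\rangle\le C\kappa+o(1).
\end{equation}

\emph{Step 3: the time average yields a supersolution.} Fix $\eta>0$ with $(1+\eta)^3<\lambda/\lambda_*$. Following the truncation idea of Ref.~\onlinecite{bcmr}, set $v=\Phi(u)=u/(1+\eta u)$, so that $0\le v\le1/\eta$. The function $\Phi$ is concave, and
\[
u^2\Phi'=v^2,\qquad \Phi-u\Phi'=\eta v^2,\qquad \Phi'=(1-\eta v)^2 .
\]
Moreover, $(1-\eta v)^2+\eta v^2\ge1/(1+\eta)$ for all $v$. With $y\ge\chi$, Eq.~\eqref{eq:u} therefore implies
\[
\mu^{-1}v_t+\LA v\ge\lambda\frac shv^2+(1-\eta v)^2y+\eta v^2\ge\lambda Qv^2+\frac{\chi}{1+\eta}-\frac{\lambda E}{\eta^2}.
\]
Let $V(x)$ and $\bar E(x)$ be the averages of $v$ and $E$ over $[t_0,t_0+T]$. By Jensen's inequality,
\[
\LA V\ge\lambda QV^2+\frac{\chi}{1+\eta}-r,\qquad r=\frac{\lambda\bar E}{\eta^2}+\frac1{\mu\eta T}.
\]
For large $T$, \eqref{eq:E} gives $0\le r\le C$ and $\int r\le C\kappa$. Elliptic regularity then gives $0\le\LA^{-1}r\le C\|r\|_{L^{n+1}}\le C\kappa^{1/(n+1)}$.

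The function $W=V+\LA^{-1}r$ satisfies $\LA W\ge\lambda QV^2+\chi/(1+\eta)$. In particular, $W\ge\min\LA^{-1}\chi/(1+\eta)>0$, so that $V\ge W/(1+\eta)$ once $\kappa$ is small. Then $w=(1+\eta)W$ obeys
\[
\LA w\ge\frac{\lambda}{(1+\eta)^3}\,Qw^2+\chi .
\]
This contradicts the definition of $\lambda_*$ and proves (ii).

\section{Tissue shape and the nucleation threshold}\label{sec:shape}

Every supersolution bounds $\lambda_*$ from below. For an upper bound, multiply the supersolution inequality by a smooth no-flux function $\phi\ge0$ and use $w\LA\phi-\lambda Qw^2\phi\le(\LA\phi)^2/(4\lambda Q\phi)$. This gives
\begin{equation}\label{eq:test}
\lambda_*(\Omega)\le\frac{\int_\D(\LA\phi)^2/(Q\phi)}{4\int_\Omega\phi}.
\end{equation}
For a fully differentiated domain, $Q=m^{-2}$, and the choices $\phi=1$ and $w=2$ show that $\lambda_*(\D)=m^2/4$. At the reference values this bulk threshold is $\rho_*(\D)\simeq1.15\cdot10^{-5}$, close to the computed Turing onset.

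If $\D\setminus\Omega$ has positive measure, then $s_\Omega>m^{-2}$ and $h_\Omega<1$. Since $\int h_\Omega=|\Omega|$, the choice $\phi=1$ now gives a strict inequality. In the other direction, $\LA=\delta^2\LH+1-\delta^2$ and $s_\Omega<1$ show that $w=h_\Omega/\delta^2$ is a supersolution for $\lambda\le\delta^2(1-\delta^2)$. Hence, for every such shape,
\begin{equation}\label{eq:universal}
\delta^2(1-\delta^2)\le\lambda_*(\Omega)<m^2/4 .
\end{equation}
As inhibition is reduced, any tissue with an edge thus fires before the bulk does.

The threshold becomes explicit for a short-ranged activator. Let $\Omega$ also be open in $\overline\D$, and denote by $\partial\Omega$ its relative boundary, the tissue edge. Then
\begin{equation}\label{eq:law}
\lim_{\lA\to0}\rho_*(\Omega)=\frac{4cc_0\nu\rA}{\gamma\mu^2}\,\max_{\partial\Omega}\frac{s_\Omega}{h_\Omega}.
\end{equation}
To prove this, put $Q_*=\max_{\overline\Omega}Q$, which does not depend on $\lA$. Letting $\lA\to0$ in \eqref{eq:test}, and then concentrating $\phi$ at a point of $\Omega$, gives $\limsup\lambda_*\le1/(4Q_*)$.

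Conversely, let $4\lambda Q_*<1$. Take a continuous function $0<w\le2$ that equals $2$ on $\overline\Omega$ and drops to a small constant within a neighborhood where $4\lambda Q<1$. Then $w-\lambda Qw^2-\chi$ is bounded below by a positive constant. The same is true of a smooth no-flux approximation of $w$, which is therefore a supersolution for small $\lA$.

Finally, within $\Omega$ we have $\lS^2\nabla^2s_\Omega=m^2s_\Omega-1>0$ and $\lH^2\nabla^2h_\Omega=h_\Omega-1<0$. The function $s_\Omega-Q_*h_\Omega$ is therefore strictly subharmonic, and it can attain its maximum over $\overline\Omega$, which is zero, only on $\partial\Omega$. This proves \eqref{eq:law}.

When the walls are far from the edge, $h_\Omega$ and $s_\Omega$ may be replaced by their whole-space limits. For a straight branch of half-width or radius $R$, matching the interior and exterior solutions of \eqref{eq:Q} gives
\begin{equation}\label{eq:branch}
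\lim_{\lA\to0}\rho_*=\frac{4\rho_0}{h_{\text e}}\,\frac{m+\tau}{m(1+m\tau)},
\end{equation}
where $h_{\text e}$ is the edge value of $h_\Omega$. In terms of the modified Bessel functions $I_j$ and $K_j$,
\begin{align*}
\text{strip:}\quad&h_{\text e}=\tfrac12\big(1-\ee^{-2R/\lH}\big),&\tau&=\tanh(mR/\lS),\\
\text{cylinder:}\quad&h_{\text e}=\frac R{\lH}I_1\Big(\frac R{\lH}\Big)K_0\Big(\frac R{\lH}\Big),&\tau&=\frac{I_1(mR/\lS)K_0(R/\lS)}{I_0(mR/\lS)K_1(R/\lS)} .
\end{align*}
Enlarging $\Omega$ raises $h_\Omega$ and lowers $s_\Omega$, so thinner branches fire at stronger inhibition. For a flat front ($R\to\infty$), $h_\Omega=1/2$ and $s_\Omega=1/m$ on the edge, and the threshold exceeds the bulk value by the factor
\[
2m=2\sqrt{1+\varepsilon Y_+/\gamma}.
\]

At a corner of angle $\vartheta<\pi$ of a convex planar tissue, comparison with the enclosing wedge gives $h_\Omega\le\vartheta/2\pi$, and comparison with a half-plane gives $s_\Omega\ge1/m$. The limiting threshold is then at least $\pi/\vartheta$ times that of a flat front. There is thus a range of $\rH$ in which a cornered tissue fires spontaneously while a flat front rests, in line with the simulations of a square tissue in Ref.~\onlinecite{yochelis}.

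\section{Flat fronts and transverse amplification}

\subsection*{The reference parameter values}

Consider a flat front across a sufficiently long box, and let $\xi$ be the signed distance into the tissue in units of $\lA$. On the whole line, with $\lS=\lH$,
\begin{equation}\label{eq:Qflat}
Q=\frac{2\,[1+(m-1)\ee^{-m\delta\xi}]}{m^2(2-\ee^{-\delta\xi})}\quad(\xi\ge0),\qquad
Q=2\ee^{-\delta\xi}-2+\frac2m\quad(\xi\le0).
\end{equation}
This function is decreasing. In the box, the exponentials in $h_\Omega$ and $s_\Omega$ become hyperbolic cosines. As both walls recede, $Q$ converges locally uniformly to \eqref{eq:Qflat}, and it is bounded everywhere by $1+o(1)$ times \eqref{eq:Qflat}.

I now verify \eqref{eq:barrier} at the reference values for all $\rH\ge3.0\cdot10^{-5}$. In this range $2\lambda/m<0.4468$, and $1-\theta>a\equiv0.9939$. With the outer wall at $\xi=-\Lambda$, take
\begin{equation}\label{eq:ubar}
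\bar u=\begin{cases}
1.05\cosh[0.723(\xi+\Lambda)]/\cosh(0.723\Lambda),&\xi\le0,\\
1.869-0.819\,(1-\xi/3.25)^3,&0\le\xi\le3.25,\\
1.869,&\xi\ge3.25 .
\end{cases}
\end{equation}
This function is continuous, has zero slope at the walls, and satisfies $\theta\bar u<\alpha/2$. At $\xi=0$ its slope drops from about $0.759$ to $0.756$, which is the sign permitted for a supersolution. It remains to check $-\bar u''+a\bar u\ge\lambda Q\bar u^2+\chi$ on each piece.

For $\xi\le0$, \eqref{eq:Qflat} gives $|Q'|/Q\le m\delta<0.723$, so $Q\ee^{0.723\xi}\le2/m$. The reflected exponential in \eqref{eq:ubar} contributes only $O(\ee^{(\delta-0.723)\Lambda})$ to $Q\bar u$. Hence $\lambda Q\bar u\le0.447\cdot1.05<a-0.723^2$, as required.

For $0\le\xi\le3.25$, put $X=m\delta\xi$, so that $\ee^X<2.4<m(m-1)$. Then
\[
m(2-\ee^{-X/m})\ge m+X-\frac{X^2}{2m}\ge m+X-\frac{m-1}2X^2\ee^{-X}\ge(1+X)[1+(m-1)\ee^{-X}].
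\]
This says that \eqref{eq:Qflat} is at most $(2/m)/(1+X)$, so $\lambda Q\le q\equiv0.447/(1+0.26\xi)$. Completing the square,
\[
q\bar u^2-a\bar u+1=1-\frac{a^2}{4q}+qN^2,\qquad N=\bar u-\frac a{2q}.
\]
Both $-\bar u''$ and $1-a^2/(4q)$ are linear in $\xi$. To five decimals they are $0.46523-0.14315\xi$ and $0.44752-0.14365\xi$, and their difference exceeds $0.0177$.

The function $N$ is concave. It equals $-0.062$, $0.117$ and $-0.182$ at $\xi=0$, $0.5$ and $3.25$, and its maximum is $0.2051$, at $\xi\simeq1.24$. Therefore $qN^2\le0.447\cdot0.12^2<0.007$ for $\xi\le0.5$, and $qN^2\le0.396\cdot0.206^2<0.017$ for $0.5\le\xi\le3.25$. The inequality thus holds on the middle piece. It extends to $\xi\ge3.25$, because $\bar u''=0$ from there on and $\lambda Q\le q(3.25)$.

Consequently, \emph{in the full model at the reference values with $\rH\ge3.0\cdot10^{-5}$, every solution starting in $\B$, planar or not, satisfies $A<0.052$ for all time, and no cell differentiates.}

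The same barrier shows that $\rho_*\le3.0\cdot10^{-5}$. For a lower bound, use \eqref{eq:test} with $\phi=\exp[-(\xi-2)^2/8]$, cut off smoothly far from the front. Write $\xi_+=\max\{\xi,0\}$. On the whole line, $h_\Omega\le(1+\delta\xi)/2$ and $1/s_\Omega\le m+m^3\delta\xi/4$ for $\xi\ge0$, while $1/Q\le m/2$ for $\xi\le0$. Hence
\[
1/Q\le1.166+0.308\,\xi_++0.02\,\xi_+^2 .
\]
Let $P\simeq0.84134$ and $P'\simeq0.24197$ be the standard normal distribution function and density at $1$. After division by $\int\phi$, the integrals of $(\LA\phi)^2/\phi$ against $1$, $\xi_+$ and $\xi_+^2$ are $9/8$, $(9P+7P')/4$ and $7P+4P'$, and $\int_\Omega\phi$ becomes $P$. This gives $\lambda_*<0.65$, so that
\begin{equation}\label{eq:bracket}
2.4\cdot10^{-5}<\rho_*\le3.0\cdot10^{-5}.
\end{equation}
This interval contains the computed onset of front oscillations, $\rho_{\text f}\simeq2.6\cdot10^{-5}$~\cite{ky23}, and excludes the fold of the peak solutions at $2.24\cdot10^{-5}$. The limit \eqref{eq:law} is $5.4\cdot10^{-5}$ here, so the finite range of the activator matters quantitatively at the reference values.

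\subsection*{Peak existence is not the criterion}

On a fully differentiated line with $\kappa=0$ and any $\lambda<m^2/4$, system \eqref{eq:scaled} has the peak solution $y=h=1$, $s=m^{-2}$,
\[
u=\frac{m^2}{2\lambda}\Big[1-j+3j\,\mathrm{sech}^2\frac{\sqrt j\,x}{2\lA}\Big],\qquad j=\sqrt{1-4\lambda/m^2}.
\]
The linearization about it is triangular in the order $(y,s,h,u)$. Its first three diagonal entries are invertible, and the last is Fredholm of index zero with only the odd translation mode in its kernel. By the implicit function theorem for even functions with a limit at infinity, the peak persists for small $\kappa$. In view of \eqref{eq:universal}, peaks therefore exist at every fixed $\lambda<\lambda_*(\Omega)$, where the tissue is stable. Their existence does not imply nucleation.

\subsection*{Absence of a preferred wavelength}

Let the tissue be a slab with normal coordinate $x$, let $\lambda>\lambda_*$, and follow the planar solution that starts from $(0,h_\Omega,s_\Omega,\chi)$. Perturb its initial activator by an infinitesimal multiple of $\cos kx_\perp$, and denote the linear response of $u$ by $U_k(x,t)\cos kx_\perp$, with $U_k(x,0)=1$.

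At $\kappa=0$ the other three fields stay fixed and unperturbed, so
\[
\mu^{-1}u_t+\LA u=\lambda Qu^2+\chi,\qquad U_k=\ee^{-D_{\text A}k^2t}U_0 .
\]
Step 3 above, with $E=0$, does not use any bound on $u$. It shows that $u$ blows up at a finite time $t_*$. The functions $u_t/\mu$ and $U_0$ solve the same linear equation with initial values $\chi\le1$, and so $u_t\le\mu U_0$. Since $\ln(1+u)$ is unbounded on $[0,t_*)$, so is the relative corrugation $U_0/(1+u)$.

Given any $\Gamma_0$, there is thus a point $(x_1,t_1)$, with $t_1<t_*$, at which this ratio has a value $\Gamma\ge\Gamma_0$. On $[0,t_1]$ the solution and its linearization depend continuously on $\kappa$. Therefore
\begin{equation}\label{eq:gain}
\frac{U_k(x_1,t_1)}{1+u(x_1,t_1)}\longrightarrow\Gamma\,\ee^{-D_{\text A}k^2t_1}\qquad\text{as }\kappa\to0,
\end{equation}
uniformly for bounded $k$. The approach to firing amplifies transverse perturbations by an arbitrarily large factor, and the limiting gain decreases monotonically with $|k|$. No finite wavelength is selected at this stage, which accounts, in the weak-secretion limit, for the absence of a typical length scale reported in Ref.~\onlinecite{yochelis}.

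\section{Discussion}

For weak basal secretion, the initiation of side-branching is governed by a single number, $\rho_*(\Omega)$, for any tissue shape and in any dimension. When $\rH>\rho_*$ the tissue has a stable resting state. When $\rH<\rho_*$ it fires from every initial condition. The threshold is not set by the existence of peaks on the uniform background. It reflects the fact that cells on the edge see more substrate and less inhibitor than cells in the bulk. For a short-ranged activator, Eqs.~\eqref{eq:law} and \eqref{eq:branch} predict that raising the inhibitor secretion silences the bulk first, flat edges next, and corners and thin branches last. This offers an explanation for sporadic branching under excess MGP~\cite{yao} that does not require large external perturbations.

The results have definite limits. Sharpness is proved as $\kappa\to0$. At the reference value $\kappa\simeq0.11$ only suppression is proved, and the agreement of \eqref{eq:bracket} with Ref.~\onlinecite{ky23} is a comparison with published numerics. Firing is necessary for a new branch, but the theorem does not describe the burst beyond the level $A_0$, and so it does not establish the subsequent differentiation or elongation. The marker is non-diffusing, as in the original model, so the slow front drift computed in Ref.~\onlinecite{ky23} is absent here. Whether stronger inhibitor feedback selects a finite transverse wavelength before the front fires remains open.

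\section*{Data availability}
No data were generated. All numerical values are either quoted from the cited works or follow from the displayed formulas.

\end{document}
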